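\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\WL}{WL}
\DeclareMathOperator{\iso}{Iso}
\def\dimWL{\dim_{\scriptscriptstyle\WL}}
\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}\def\cI{{\mathcal I}}
\def\cX{{\mathcal X}}\def\cY{{\mathcal Y}}\def\cB{{\mathcal B}}
\def\mZ{{\mathbb Z}}\def\mQ{{\mathbb Q}}

\begin{document}

\title[The $\WL$-dimension of dihedrants]{The Weisfeiler-Leman dimension of dihedrants and of graphs with a large cyclic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that for every fixed $k\ge 2$, the largest Weisfeiler-Leman dimension of a graph of order at most $n$ having an automorphism with at most $k$ cycles is $n\exp(-(\ln n)^{1/2+o(1)})$. The lower bound is attained by Cayley graphs of dihedral groups. For automorphisms of square-free order, the largest dimension is $n\exp(-\Theta(\sqrt{\ln n\ln\ln n}\,))$.
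\end{abstract}

\maketitle

\section{Introduction}

Let us call a graph \emph{$k$-cyclic} if it has an automorphism with at most $k$ cycles, fixed points included. The $1$-cyclic graphs are the circulants. Every Cayley graph of a group with a cyclic subgroup of index $k$ is $k$-cyclic. In particular, the \emph{dihedrants}, i.e., the Cayley graphs of the dihedral groups $D_{2N}$ of order $2N$, are $2$-cyclic.

Isomorphism of circulants can be tested in polynomial time by algebraic methods~\cite{EP,Muz}. How much of this can be done by combinatorial refinement is measured by the \emph{$\WL$-dimension} $\dimWL(\cG)$ of a graph $\cG$. This is the least $m$ for which the $m$-dimensional Weisfeiler-Leman algorithm distinguishes $\cG$ from every graph not isomorphic to it~\cite{Grohe}. A circulant of prime power order has dimension at most~$3$ \cite{Pon}. Two nonisomorphic circulants of order $n$ are distinguished in dimension $\nu(n)+3$, where $\nu(n)$ is the number of prime factors of $n$ counted with multiplicity~\cite{WP}. Wu, Ren, and Ponomarenko \cite{WRP} showed that no absolute bound exists, by constructing circulants of dimension at least $c\sqrt{\log n}$.

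For arbitrary graphs of order $n$, the largest dimension is linear in $n$; see \cite{CFI} for the lower bound and \cite{KN,SS} for upper bounds. Strong regularity reduces it to $\Theta(\log n)$ \cite{DGMN,Nov}. The question behind \cite{Pon,WP,WRP} is how far it is reduced by a cyclic symmetry. We answer this question for every number of cycles $k\ge 2$. Denote by $d_k(n)$ the largest $\WL$-dimension of a $k$-cyclic graph of order at most~$n$.

\begin{theorem}\label{main}
For every $k\ge 2$, there is $c>0$ such that for all large $n$,
$$
n\cdot e^{-(\sqrt2+o(1))\sqrt{\ln n\ln\ln n}}\ \le\ d_k(n)\ \le\ n\cdot e^{-c\sqrt{\ln n}}.
$$
The lower bound is attained by dihedrants of order $2N$ with square-free $N$. If the automorphism is required to have square-free order, then the upper bound can be replaced by $n\cdot e^{-c\sqrt{\ln n\ln\ln n}}$.
\end{theorem}

Thus already two cycles allow an almost linear dimension, whereas any bounded number of cycles saves more than every power of $\ln n$. The closest lower bound known to us is due to Fuhlbr\"uck, K\"obler, Ponomarenko, and Verbitsky~\cite{FKPV}, who obtained vertex-transitive graphs of dimension $\Omega(\sqrt n)$ by applying the construction of~\cite{CFI} to Cayley graphs of small diameter. We know of no earlier sublinear upper bound for $k$-cyclic graphs with $k\ge 2$.

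Theorem~\ref{main} is deduced from two statements that take the arithmetic of the order into account.

\begin{theorem}\label{lower}
Let $r\ge 4$ be even, and let $N=q_1\cdots q_rM$, where the factors are pairwise coprime, $q_j\ge 5$ for all $j$, and $M\ge r$. Then there is a Cayley graph of $D_{2N}$ whose $\WL$-dimension is at least
$$
\frac{1}{4r}\,M^{1-\frac1{r-1}}-1.
$$
If $M$ is odd, the bound is witnessed by a Cayley graph of $C_{q_1}\times D_{2N/q_1}$.
\end{theorem}

\begin{theorem}\label{upper}
For every $k\ge 1$, there is $C\ge 1$ with the following property. Let $\cG$ be a graph of order $n\ge 3$ having an automorphism of order $N$ with at most $k$ cycles. Let $1\le F\le n$, and let $w$ be the maximum of $\nu(d)$ over the divisors $d\le(2F)^{2k+4}$ of~$N$. Then
$$
\dimWL(\cG)\le \frac{Cn\ln^2 n}{F}+(2F\ln n)^{C(w+1)}.
$$
\end{theorem}

For example, $N=5\cdot7\cdot11\cdot13\cdot p$ with a large prime $p$ gives dimension $\Omega(N^{2/3})$, although $\nu(N)=5$. So the bound of \cite{WP} has no analogue for groups with a cyclic subgroup of index~$2$. Here the number of prime factors governs the exponent instead. Denote by $d(N)$ the largest $\WL$-dimension of a Cayley graph of $D_{2N}$, and by $\omega(N)$ the number of distinct prime divisors of $N$.

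\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item If $\omega(N)\to\infty$, then $d(N)=N^{1-o(1)}$. In particular, this holds along a set of integers of density~$1$.
\item There is an absolute constant $c>0$ such that $d(N)\le N^{1-c/(w+1)}$ whenever $\nu(N)\le w$ and $N$ is large in terms of $w$.
\end{enumerate}
Consequently, along a sequence of square-free $N\to\infty$, we have $d(N)=N^{1-o(1)}$ if and only if $\omega(N)\to\infty$.
\end{corollary}

Two things are not settled here. For automorphisms of arbitrary order, the exponents in Theorem~\ref{main} differ by a factor of order $\sqrt{\ln\ln n}$. Moreover, our results do not narrow the gap left in \cite{WRP} for circulants themselves.

Let us outline the proofs. In Section~\ref{s:constr}, we encode the parity system of \cite{CFI} by multipliers of a cyclic group, an idea taken from~\cite{WRP}. There, a multiplier is a single global variable attached to a section. With two orbits, a multiplier can be shared by just two cosets, one in each orbit, and this yields almost linearly many variables.

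The upper bound uses no classification of Schur rings. In Section~\ref{s:sparse}, we individualize few vertices and reach a coherent configuration whose adjacency algebra has only sparse nonprincipal modules. This makes the graph one of small degree, up to complementing edges between fibers. Individualizing a set that meets all large distinguishing sets goes back to Babai~\cite{Bab}; differences of two basis vectors are also traced in~\cite{DGMN}. The key step is in Section~\ref{s:growth}. By a divisibility argument, every interaction between two fibers is detected by characters of prime power order. A cyclic group has few Galois classes of such characters. Hence the graph of small degree has polynomial growth with a small exponent, and can be cut into small pieces. The proofs are completed in Section~\ref{s:proofs}.

\section{Coherent configurations and the $\WL$-dimension}

All graphs are finite, simple, and undirected. The facts on coherent configurations used below can be found in~\cite{CP}.

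\subsection{Coherent configurations}
Let $\cY$ be a coherent configuration on a set $\Omega$. The basis relation containing $(x,y)$ is denoted by $r(x,y)$. A \emph{relation} of $\cY$ is a union of basis relations. The relations are closed under Boolean operations and composition. We put $xs=\{y:(x,y)\in s\}$. If $s$ is a relation and $\Phi,\Phi'$ are fibers, then $s\cap(\Phi\times\Phi')$ is biregular; its \emph{density} is $|s\cap(\Phi\times\Phi')|/(|\Phi||\Phi'|)$.

We write $\cX\le\cY$ if every relation of $\cX$ is a relation of $\cY$. The group of all permutations of $\Omega$ that permute the basis relations of $\cY$ is denoted by $\iso(\cY)$. For a graph $\cG=(\Omega,E)$, the smallest coherent configuration having $E$ as a relation is $\WL(\cG)$. For $T\subseteq\Omega$, the smallest extension of $\cX$ in which every point of $T$ is a fiber is $\cX_T$.

\subsection{The adjacency algebra}
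The adjacency matrices $A_s$ of the relations of $\cY$ span a $\mQ$-algebra $\cB$ acting on $\mQ^\Omega$. It contains the projection $P_\Phi$ onto $\mQ^\Phi$ for every fiber $\Phi$. Being closed under transposition, $\cB$ is semisimple. Its central primitive idempotents $\pi$ are symmetric, because $\pi^{\top}$ is also such an idempotent and $\pi\pi^{\top}\ne0$. We denote by $1_Z$ the characteristic function of $Z\subseteq\Omega$, and put $e_x=1_{\{x\}}$.

\subsection{Logic and pebble games}
Let $\mathsf C^\ell$ be first-order logic with counting quantifiers and $\ell$ variables. In a round of the \emph{bijective $\ell$-pebble game} on two graphs of equal order, Spoiler lifts one of $\ell$ pairs of pebbles, Duplicator chooses a bijection $f$ between the vertex sets, and Spoiler places the pair on some $x$ and $f(x)$. Duplicator wins if the pebbles always define a partial isomorphism. By \cite{CFI,Hella}, the following are equivalent for two graphs:
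\begin{itemize}
\item the $m$-dimensional algorithm does not distinguish them;
\item they satisfy the same sentences of $\mathsf C^{m+1}$;
\item Duplicator wins the bijective $(m+1)$-pebble game on them.
\end{itemize}
Furthermore, every fiber of $\WL(\cG)_T$ is defined by a formula of $\mathsf C^3$ with the points of $T$ as constants.

A \emph{flip} of a graph with respect to a vertex partition is obtained by complementing the edges between some pairs of (possibly equal) classes. Arguments such as the following are standard; cf.~\cite{KN}.

\begin{lemma}\label{ident}
Let $T\subseteq\Omega$, and let $R$ be a flip of $\cG$ with respect to the fibers of $\WL(\cG)_T$. If every component of $R-T$ has at most $\beta\ge1$ vertices, then $\dimWL(\cG)\le |T|+\beta+1$.
\end{lemma}
\begin{proof}
A point of $T$ is adjacent to all or none of the points of any fiber. So we may assume that the points of $T$ are isolated in $R$. Let $\cG'$ satisfy the same sentences of $\mathsf C^{|T|+\beta+2}$ as $\cG$. List $T$ as a tuple. There is a tuple $T'$ such that $(\cG,T)$ and $(\cG',T')$ satisfy the same sentences of $\mathsf C^{\beta+2}$. Color both graphs using the formulas that define the fibers, and let $R'$ be the flip of $\cG'$ at the same pairs of colors. The colored graphs $R$ and $R'$ satisfy the same sentences of $\mathsf C^{\beta+2}$.

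For a connected colored graph with at most $\beta$ vertices, the number of vertices lying in components isomorphic to it can be specified with $\beta+1$ variables. Hence there is a color-preserving isomorphism from $R$ to $R'$. It is also an isomorphism from $\cG$ to $\cG'$.
\end{proof}

\section{The construction}\label{s:constr}

In this section, the notation is that of Theorem~\ref{lower}. We put $Q=q_1\cdots q_r$ and $b=\lceil M^{1/(r-1)}\rceil$.

\subsection{The base graph}
Choose distinct $h_1,\ldots,h_r\in\mZ_M$ among which are the residues of $0,1,b,\ldots,b^{r-2}$. Let $\cH$ be the bipartite graph on $\mZ_M\times\{0,1\}$ in which $(x,0)$ is joined to $(x+h_j,1)$ by an edge of \emph{color} $j$, for $1\le j\le r$. It is connected. Each vertex $v$ lies on a unique edge $e_j(v)$ of color $j$.

For a vertex set $S$, call a component of $\cH-S$ \emph{large} if it contains more than $M/2$ vertices of $\mZ_M\times\{0\}$. There is at most one large component. The next lemma is the usual path-counting argument; cf.~\cite{BS}.

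\begin{lemma}\label{large}
If $|S|<M/(2rb)$, then $\cH-S$ has a large component.
\end{lemma}
\begin{proof}
Since $M\le b^{r-1}$, each $g\in\mZ_M$ is a sum of at most $(r-1)(b-1)$ of the elements $h_j$. The walk $(x,0),(x+h_j,1),(x+h_j,0)$ adds $h_j$. So there is a walk from $(0,0)$ to $(g,0)$ with at most $rb$ vertices on each side. Its translates join $(x,0)$ to $(x+g,0)$ for all $x$.

A vertex lies on at most $rbM$ of these $M^2$ walks, so more than $M^2/2$ of them avoid $S$. If the components of $\cH-S$ contain $c_1,c_2,\ldots$ vertices of $\mZ_M\times\{0\}$, then $\sum c_i^2>M^2/2$ and $\sum c_i\le M$. Thus some $c_i$ exceeds $M/2$.
\end{proof}

\subsection{The graphs $\cG_\varepsilon$}
Let $K=\mZ_{q_1}\times\cdots\times\mZ_{q_r}$. For $i\in\mZ_2$, let $S_i\subseteq K$ consist of the tuples with entries $\pm1$ in which the number of entries $-1$ has parity $i$. Since $r$ is even, $-S_i=S_i$.

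Given $\varepsilon:V(\cH)\to\mZ_2$, define a graph $\cG_\varepsilon$ on $K\times V(\cH)$. The sets $K\times\{v\}$ are called \emph{blocks} and are identified with the vertices of $\cH$. The edges are as follows:
\begin{enumerate}
\item[(E1)] $(u,v)$ is adjacent to $(u',v)$ if $u\ne u'$ and $u-u'\notin S_{\varepsilon(v)}$;
\item[(E2)] $(u,v)$ is adjacent to $(u',v')$ if $\{v,v'\}$ is an edge of color $j$ and $u_j=u'_j$.
\end{enumerate}
We write $\cG_0$ for the graph with $\varepsilon=0$, and $\cG_1$ for the graph with $\varepsilon(x,i)=i$.

\begin{lemma}\label{cayley}
The graph $\cG_0$ is a Cayley graph of $D_{2N}$, and $\cG_1$ is a Cayley graph of $C_{q_1}\times D_{2N/q_1}$.
\end{lemma}
\begin{proof}
The cyclic group $K\times\mZ_M$ acts on both graphs by translations, semiregularly and with two orbits. For $\tau\in\{\pm1\}^r$, the involution
$$
(u,(x,i))\mapsto(\tau u,(-x,1-i))
$$
normalizes this group, interchanges its orbits, and preserves the edges (E2). Multiplication by $\tau=(-1,\ldots,-1)$ preserves $S_0$, and multiplication by $\tau=(1,-1,\ldots,-1)$ interchanges $S_0$ and $S_1$. These two choices give the required regular groups of automorphisms of $\cG_0$ and $\cG_1$.
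\end{proof}

For $\sigma:E(\cH)\to\mZ_2$, put $\partial\sigma(v)=\sum_j\sigma(e_j(v))$. Let $\varphi_\sigma$ be the permutation that multiplies the $j$th coordinate in the block $v$ by $(-1)^{\sigma(e_j(v))}$, for all $v$ and $j$. By (E1) and (E2), it is an isomorphism from $\cG_0$ to $\cG_{\partial\sigma}$. Call $\varepsilon$ \emph{odd} if $\sum_v\varepsilon(v)=1$.

\begin{lemma}\label{noniso}
If $\varepsilon$ is odd, then $\cG_\varepsilon\not\cong\cG_0$.
\end{lemma}
\begin{proof}
First we recover the blocks. Two vertices of one block have at least $Q-2-2^r>Q/2$ common neighbors. Two vertices in blocks on opposite sides of $\cH$ have at most $2Q/5$. Now let the vertices lie in distinct blocks on the same side. A block adjacent to both, by edges of colors $j$ and $j'$, has $j\ne j'$ and contains $Q/(q_jq_{j'})$ common neighbors. The resulting partial map $j\mapsto j'$ is injective. So the total is at most $Q\sum_jq_j^{-2}<Q/4$.

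Thus any isomorphism $\varphi:\cG_0\to\cG_\varepsilon$ induces an automorphism $v\mapsto\bar v$ of $\cH$. The edges (E2) over an edge $e$ of color $j$ form $q_j$ disjoint complete bipartite graphs. Hence the colors are preserved, and there is a permutation $f_e$ of $\mZ_{q_j}$ by which $\varphi$ acts on the $j$th coordinate in both blocks of $e$.

Any two values $c$ and $c+1$ occur as the $j$th coordinates of two distinct nonadjacent vertices of a given block. Therefore $f_e(c+1)-f_e(c)=\pm1$ for all $c$. As $f_e$ is injective, the sign does not depend on $c$; write it as $(-1)^{\sigma(e)}$. Condition (E1) now gives $\varepsilon(\bar v)=\partial\sigma(v)$ for all $v$. In $\sum_v\partial\sigma(v)$, each edge is counted twice. So $\varepsilon$ is not odd.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}
Let $\varepsilon$ be odd. If $M$ is odd, we may take $\cG_\varepsilon=\cG_1$. Let $\ell<M/(2rb)$. We show that Duplicator wins the bijective $\ell$-pebble game on $\cG_0$ and $\cG_\varepsilon$, by the strategy of \cite{CFI,DR}.

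Let $S$ be the set of blocks carrying pebbles. Duplicator maintains a function $\sigma$ and a vertex $z$ in the large component of $\cH-S$ such that $\partial\sigma=\varepsilon+1_{\{z\}}$ and every pair of pebbles has the form $(x,\varphi_\sigma(x))$. Initially this is possible, because $\cH$ is connected and $\varepsilon+1_{\{z\}}$ has sum zero. The graphs $\cG_{\partial\sigma}$ and $\cG_\varepsilon$ differ only inside the block $z\notin S$. So the pebbles define a partial isomorphism.

Suppose Spoiler lifts a pair, leaving pebbles in a set $S'\subseteq S$ of fewer than $\ell$ blocks. For each $v\in V(\cH)$, Lemma~\ref{large} provides a vertex $z_v$ in the large component of $\cH-(S'\cup\{v\})$. Both $z$ and $z_v$ lie in the large component of $\cH-S'$. Change $\sigma$ along a path from $z$ to $z_v$ in that component, and call the result $\sigma_v$. Then $\partial\sigma_v=\varepsilon+1_{\{z_v\}}$, and $\varphi_{\sigma_v}$ agrees with $\varphi_\sigma$ on the blocks of $S'$. Duplicator plays the bijection that acts on each block $v$ as $\varphi_{\sigma_v}$. If Spoiler places the pebbles in the block $v$, the invariant holds with $\sigma_v$ and $z_v$.

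By Lemma~\ref{noniso}, we obtain $\dimWL(\cG_0)\ge\ell$, and so $\dimWL(\cG_0)\ge M/(2rb)-1$. It remains to use $b\le2M^{1/(r-1)}$ and Lemma~\ref{cayley}.\qed

\section{Reduction to a graph of small degree}\label{s:sparse}

In this section and the next, the notation is that of Theorem~\ref{upper}. We put $\cG=(\Omega,E)$ and $\cX=\WL(\cG)$. We denote by $A$ the group generated by the given automorphism, so that $A$ has at most $k$ orbits. The stabilizer in $A$ of an object $\Phi$ is $A_\Phi$.

\subsection{$F$-connected extensions}
For points $x,y$ in one fiber of a coherent configuration $\cY$, put
$$
\Delta(x,y)=\{z\in\Omega:\ r(z,x)\ne r(z,y)\}.
$$
Call $x$ and $y$ \emph{close} if $|\Delta(x,y)|\le F$. We say that $\cY$ is \emph{$F$-connected} if any two points of a fiber are joined by a chain of close pairs.

\begin{lemma}\label{ext}
There are a set $T$ with $|T|\le 3k(k+\log_2n)\,n\ln n/F$ and an $F$-connected coherent configuration $\cY$ such that $\cX\le\cY\le\cX_T$ and $A\le\iso(\cY)$.
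\end{lemma}
\begin{proof}
Start with $\cY=\cX$ and $T=\varnothing$. Suppose that $\cY\le\cX_T$ and $A\le\iso(\cY)$, but $\cY$ is not $F$-connected. The components of the closeness relation form an $A$-invariant partition that properly refines the partition into fibers. Let $\cY'$ be the smallest extension of $\cY$ in which these components are unions of fibers. Then $A\le\iso(\cY')$.

A sample of $\lceil 2n\ln n/F\rceil\le3n\ln n/F$ random points misses a given set of size greater than $F$ with probability at most $n^{-2}$. So some such sample meets every set $\Delta(x,y)$ of size greater than $F$. Add it to $T$, obtaining $T'$. If $x$ and $y$ lie in one fiber of $\cX_{T'}$, then they lie in one fiber of $\cY$, and $\Delta(x,y)\cap T'=\varnothing$. Hence they are close. It follows that $\cY'\le\cX_{T'}$, and we repeat the step with $\cY'$ and $T'$.

To count the steps, fix a point in each $A$-orbit. At every step, the fiber $\Phi$ containing one of these points shrinks. The group $A_\Phi$ is transitive on each nonempty intersection of $\Phi$ with an $A$-orbit. So either $A_\Phi$ decreases, or $\Phi$ ceases to meet some $A$-orbit. Since $|A:A_\Phi|\le n$, this happens at most $\log_2n+k$ times for each of the chosen points.
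\end{proof}

\subsection{Sparse modules}
Fix $T$ and $\cY$ as in Lemma~\ref{ext}, and let $\cB$ be the adjacency algebra of $\cY$. Let $W\subseteq\mQ^\Omega$ be the space of functions with zero sum on every fiber. It is a $\cB$-module, because its orthogonal complement is one. We use two observations:
\begin{enumerate}
\item[(W1)] $W$ is spanned by the vectors $e_x-e_y$ with $x$ and $y$ close;
\item[(W2)] every function in $\cB(e_x-e_y)$ vanishes outside $\Delta(x,y)$.
\end{enumerate}
The first restates that $\cY$ is $F$-connected. The second holds because the value of $A_s(e_x-e_y)$ at $z$ is $A_s(z,x)-A_s(z,y)$. Both remain true over the reals.

\begin{lemma}\label{modules}
\leavevmode
\begin{enumerate}
\item If $s$ is a symmetric relation of $\cY$, then $\|A_sf\|\le F\|f\|$ for all $f\in W$.
\item If $\pi$ is a central primitive idempotent of $\cB$, then $P_\Phi\pi W\ne0$ for at most $F$ fibers $\Phi$.
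\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\theta$ be an eigenvalue of $A_s$ on $W\otimes\mathbb R$. The projection onto its eigenspace is a real polynomial in $A_s$. By (W1) and (W2), there is a $\theta$-eigenvector supported on at most $F$ points. So $\theta$ is an eigenvalue of a $\{0,1\}$-matrix of order at most $F$, and $|\theta|\le F$.

(2) We may assume that $\pi W\ne0$. By (W1), $f=\pi(e_x-e_y)\ne0$ for some close $x,y$. The nonzero module $\cB f$ over the simple algebra $\cB\pi$ is faithful. Hence $P_\Phi\pi\ne0$ implies $P_\Phi\cB f\ne0$. By (W2), every such $\Phi$ meets $\Delta(x,y)$.
\end{proof}

\subsection{The graph $R$}
For a symmetric relation $s$ of $\cY$, let $\tilde s$ be obtained by complementing $s$ in each product of two fibers in which its density exceeds $1/2$. This is again a symmetric relation of $\cY$. Put
$$
D=4F^2,\qquad L=D^{k+2}=(2F)^{2k+4}.
$$

\begin{lemma}\label{degree}
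We have $|x\tilde s|\le D$ for all $x\in\Omega$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the fiber of $x$. The function $f=e_x-1_\Phi/|\Phi|$ belongs to $W$, and $\|f\|\le1$. For $z\in x\tilde s$, biregularity gives
$$
(A_{\tilde s}f)(z)=1-|z\tilde s\cap\Phi|/|\Phi|\ge1/2.
$$
Thus $|x\tilde s|\le4\|A_{\tilde s}f\|^2\le D$ by Lemma~\ref{modules}(1).
\end{proof}

Put $R=\tilde E$. With loops disregarded, $R$ is an $A$-invariant flip of $\cG$ with respect to the fibers of $\cY$. Call two fibers \emph{adjacent} if $R$ has an edge between them, and call a fiber \emph{small} if it has at most $L$ points.

\begin{lemma}\label{small}
Every component of $R$ either has at most $D$ points or meets only small fibers.
\end{lemma}
\begin{proof}
Consider a connected component of the adjacency relation on fibers, and let $\Omega'$ be the union of its fibers. By biregularity and Lemma~\ref{degree}, the sizes of adjacent fibers differ by a factor of at most $D$. There are at most $k$ different sizes, since $A$ has at most $k$ orbits on fibers. So the sizes of any two fibers in $\Omega'$ differ by a factor of at most $D^{k-1}$. If one of them is at most $4D^2$, then all are at most $4D^{k+1}\le L$.

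Otherwise, let $s_j$ be the set of pairs of points of $\Omega'$ at distance at most $j$ in $R$. It is a symmetric relation of $\cY$. We claim that $|xs_j|\le D$ for all $x$ and $j$. This is clear for $j=0$. If it holds for $j$, then $|xs_{j+1}|\le D(D+1)$, which is less than half the size of any fiber in $\Omega'$. Hence $\tilde s_{j+1}=s_{j+1}$, and Lemma~\ref{degree} gives the claim for $j+1$.
\end{proof}

\section{The growth of the graph $R$}\label{s:growth}

Lemma~\ref{degree} alone allows the balls of $R$ to grow exponentially. In this section, we bound their size by a polynomial in the radius of degree
$$
t=k^2(w+1).
$$

\subsection{Characters of prime power order}
Let $\Phi$ be a small fiber. Denote by $V_\Phi\subseteq\mQ^\Phi$ the span of the functions $1_O$, where $O\subseteq\Phi$ is an orbit of the Hall $p'$-subgroup of $A_\Phi$ and $p$ runs over all primes.

The group $A_\Phi$ has at most $k$ orbits on $\Phi$. The length $d$ of such an orbit divides $N$ and is at most $L$, so $\nu(d)\le w$. The corresponding rational permutation module is $\bigoplus_{a\mid d}\mQ(\zeta_a)$, where a generator of $A_\Phi$ acts on $\mQ(\zeta_a)$ by a primitive $a$th root of unity. Its vectors fixed by the Hall $p'$-subgroup form the summands for which $a$ is a power of $p$. Consequently,
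\begin{equation}\label{length}
\begin{gathered}
V_\Phi\text{ is a sum of isotypic components of the }\mQ A_\Phi\text{-module }\mQ^\Phi,\\
\text{and its composition length is at most }k(w+1).
\end{gathered}
\end{equation}

Define a bipartite graph $\cI$ as follows. Its vertices are the small fibers and the central primitive idempotents of $\cB$. A fiber $\Phi$ is joined to $\pi$ if $\pi W$ is not orthogonal to $V_\Phi$; in this case, $P_\Phi\pi W\ne0$. The group $A$ normalizes $\cB$ and preserves $W$. So it acts on $\cI$ by automorphisms.

\begin{lemma}\label{common}
Any two adjacent small fibers $\Phi$ and $\Phi'$ have a common neighbor in $\cI$.
\end{lemma}
\begin{proof}
The density $\delta$ of $R$ in $\Phi\times\Phi'$ satisfies $0<\delta\le1/2$. Let $p$ be a prime dividing the reduced denominator of $\delta$. Take orbits $O\subseteq\Phi$ and $O'\subseteq\Phi'$ of the Hall $p'$-subgroups of $A_\Phi$ and $A_{\Phi'}$, and put
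$$
f=1_O-\frac{|O|}{|\Phi|}1_\Phi\in W\cap V_\Phi,\qquad
f'=1_{O'}-\frac{|O'|}{|\Phi'|}1_{\Phi'}\in W\cap V_{\Phi'}.
$$
By biregularity,
$$
\langle f,A_Rf'\rangle=|R\cap(O\times O')|-\delta\,|O||O'|.
$$
Since $p$ does not divide $|O||O'|$, this number is not an integer, and so is nonzero. It equals $\sum_\pi\langle\pi f,A_R\pi f'\rangle$. Hence $\pi f\ne0\ne\pi f'$ for some $\pi$. Then $\langle\pi f,f\rangle>0$ and $\langle\pi f',f'\rangle>0$, so $\pi$ is joined to both fibers.
\end{proof}

\begin{lemma}\label{orbits}
The group $A$ has at most $t$ orbits on the edges of $\cI$. For each edge $\{\Phi,\pi\}$, the group $A_\Phi\cap A_\pi$ has index at most $L$ in both $A_\Phi$ and $A_\pi$.
\end{lemma}
\begin{proof}
Fix a small fiber $\Phi$. The spaces $P_\Phi\pi W\subseteq\pi W$ are pairwise orthogonal. For an $A_\Phi$-orbit $\Pi$ of neighbors of $\Phi$, the space
$$
U_\Pi=\bigoplus_{\pi\in\Pi}P_\Phi\pi W
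$$
is a $\mQ A_\Phi$-submodule of $\mQ^\Phi$ that is not orthogonal to $V_\Phi$. By the first part of \eqref{length}, $U_\Pi\cap V_\Phi\ne0$. These intersections are pairwise orthogonal submodules of $V_\Phi$. By the second part, there are at most $k(w+1)$ orbits $\Pi$. As $A$ has at most $k$ orbits on fibers, the first assertion follows.

The same orthogonality shows that $\Phi$ has at most $|\Phi|\le L$ neighbors in $\cI$. By Lemma~\ref{modules}(2), each $\pi$ has at most $F\le L$ neighbors. The two indices are lengths of orbits on these sets of neighbors.
\end{proof}

\subsection{The size of balls}

\begin{lemma}\label{balls}
For every integer $\rho\ge 1$, each ball of radius $\rho$ in $R$ has at most $(t+1)L^{t+1}(4\rho+1)^t$ points.
\end{lemma}
\begin{proof}
By Lemma~\ref{small}, we may assume that the ball meets only small fibers. By Lemma~\ref{common}, these fibers lie in a ball of radius $2\rho$ in $\cI$. So it suffices to show that such a ball has at most $(t+1)L^t(4\rho+1)^t$ vertices.

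Consider the component of the quotient graph $\cI/A$ that contains the image of the center. It has at most $t$ edges, and hence at most $t+1$ vertices. Choose representatives $v_0,v_1,\ldots$ in $\cI$ of these vertices, with $v_0$ the center. Since $A$ is abelian, stabilizers are constant on orbits. Let $H$ be generated by all the groups $A_{v_i}$. Start from any $A_{v_i}$ and adjoin the others one at a time along a spanning tree of the component. By Lemma~\ref{orbits}, each step multiplies the order by at most $L$. Thus $|H:A_{v_i}|\le L^t$ for all $i$.

For an edge orbit $\eta$ joining the orbits of $v_i$ and $v_j$, $i<j$, choose $a_\eta\in A$ with $\{v_i,v_j^{a_\eta}\}\in\eta$. If $\{v_i^a,v_j^{a'}\}\in\eta$, then $a'\in aa_\eta H$. Therefore each vertex of the ball has the form $v_i^a$ with
$$
a\in H\prod_\eta a_\eta^{\,n_\eta},\qquad |n_\eta|\le2\rho.
$$
There are at most $t+1$ choices of $i$ and at most $(4\rho+1)^t$ choices of the exponents. Each choice gives at most $L^t$ vertices.
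\end{proof}

\section{Proof of Theorems~\ref{upper} and~\ref{main} and Corollary~\ref{cor}}\label{s:proofs}

\subsection{Proof of Theorem~\ref{upper}}
Put $\rho=\lceil2F\ln n\rceil$, so that $(1+1/F)^\rho\ge n$. Let $\beta$ be the integer part of the bound in Lemma~\ref{balls}. We cut $R$ into pieces by growing balls, as in~\cite{Awe}.

Choose a point of the current graph, and let $B_j$ be the ball of radius $j$ around it in this graph. There is $j<\rho$ with $|B_{j+1}|\le(1+1/F)|B_j|$, since otherwise $|B_\rho|>n$. Mark the points of $B_{j+1}\setminus B_j$, delete $B_{j+1}$, and repeat until no point is left. The set $T'$ of marked points has size at most $n/F$. Every component of $R-T'$ has at most $\beta$ points.

Since $\cY\le\cX_T\le\cX_{T\cup T'}$, the graph $R$ is a flip of $\cG$ with respect to the fibers of $\cX_{T\cup T'}$. Lemma~\ref{ident} gives
$$
\dimWL(\cG)\le|T|+n/F+\beta+1.
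$$
By Lemma~\ref{ext}, $|T|+n/F+1\le Cn\ln^2n/F$. By the definitions of $L$, $t$, and $\rho$, we have $\beta\le(2F\ln n)^{C(w+1)}$. In both estimates, $C$ depends only on $k$.\qed

\subsection{Proof of Theorem~\ref{main}}
For the lower bound, let $r$ be an even integer nearest to $\sqrt{2\ln n/\ln\ln n}$. Let $q_1,\ldots,q_r$ be the first $r$ primes greater than $3$, and let $Q$ be their product. By the prime number theorem, $\ln Q=(1+o(1))r\ln r$. Choose a prime $M$ with $n/(4Q)<M\le n/(2Q)$. For large $n$, the number $N=QM$ is square-free. Theorem~\ref{lower} gives a dihedrant of order $2N\le n$ and dimension at least
$$
\frac{n}{16\,r\,Q\,n^{1/(r-1)}}-1.
$$
Each of $\ln Q$ and $(\ln n)/(r-1)$ is asymptotic to $\sqrt{\frac12\ln n\ln\ln n}$, which proves the bound.

For the upper bounds, it suffices to treat graphs of order exactly $n$, because both bounding functions eventually increase and tend to infinity. Apply Theorem~\ref{upper} with $\ln F=\gamma\sqrt{\ln n}$. Then $w\le\log_2L=O_k(\ln F)$. So the logarithm of the second summand is $O_k(\gamma^2)\ln n+o(\ln n)$. For a sufficiently small $\gamma=\gamma(k)>0$, this summand is at most $\sqrt n$, and the bound follows with $c=\gamma/2$.

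If $N$ is square-free, then $w!\le L$, and so $w=O_k(\ln F/\ln\ln F)$. The same computation applies with $\ln F=\gamma\sqrt{\ln n\ln\ln n}$.\qed

\subsection{Proof of Corollary~\ref{cor}}
(1) Fix an even $r\ge4$. In the decomposition of $N$ into coprime prime powers, at least $\omega(N)-2$ factors are at least $5$. The $r$ smallest of them have product at most $N^{r/(\omega(N)-2)}=N^{o(1)}$. By Theorem~\ref{lower}, $d(N)\ge N^{1-1/(r-1)-o(1)}$. Since $r$ is arbitrary and $d(N)\le2N$, the first assertion follows. By the Hardy-Ramanujan theorem, $\omega(N)\to\infty$ along a set of density~$1$.

(2) Apply Theorem~\ref{upper} with $k=2$, $n=2N$, and $F=n^{1/(2C(w+1))}$. The second summand is at most $n^{1/2}(2\ln n)^{C(w+1)}$, and the statement follows with $c=1/(3C)$.

The last assertion follows from (1) and (2), because $\nu(N)=\omega(N)$ for square-free~$N$.\qed

\begin{thebibliography}{99}

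\bibitem{Awe} B.~Awerbuch, \emph{Complexity of network synchronization}, J. ACM \textbf{32} (1985), 804--823.

\bibitem{Bab} L.~Babai, \emph{On the order of uniprimitive permutation groups}, Ann. of Math. \textbf{113} (1981), 553--568.

\bibitem{BS} L.~Babai and M.~Szegedy, \emph{Local expansion of symmetrical graphs}, Combin. Probab. Comput. \textbf{1} (1992), 1--11.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

\bibitem{CP} G.~Chen and I.~Ponomarenko, \emph{Coherent Configurations}, Central China Normal University Press, Wuhan, 2019.

\bibitem{DR} A.~Dawar and D.~Richerby, \emph{The power of counting logics on restricted classes of finite structures}, Proc. CSL 2007, 84--98.

\bibitem{DGMN} R.~Dbouk, J.~Germany, A.~E.~Mouawad, and S.~Najem, \emph{Probing the symmetries of strongly regular graphs and a resolution of two conjectures of Babai}, arXiv:2612.24914 (2026).

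\bibitem{EP} S.~Evdokimov and I.~Ponomarenko, \emph{Circulant graphs: recognizing and isomorphism testing in polynomial time}, St. Petersburg Math. J. \textbf{15} (2004), 813--835.

\bibitem{FKPV} F.~Fuhlbr\"uck, J.~K\"obler, I.~Ponomarenko, and O.~Verbitsky, \emph{The Weisfeiler-Leman algorithm and recognition of graph properties}, Theoret. Comput. Sci. \textbf{895} (2021), 96--114.

\bibitem{Grohe} M.~Grohe, \emph{Descriptive Complexity, Canonisation, and Definable Graph Structure Theory}, Cambridge University Press, 2017.

\bibitem{Hella} L.~Hella, \emph{Logical hierarchies in PTIME}, Inform. and Comput. \textbf{129} (1996), 1--19.

\bibitem{KN} S.~Kiefer and D.~Neuen, \emph{Bounding the Weisfeiler-Leman dimension via a depth analysis of I/R-trees}, Proc. LICS 2024.

\bibitem{Muz} M.~Muzychuk, \emph{A solution of the isomorphism problem for circulant graphs}, Proc. London Math. Soc. \textbf{88} (2004), 1--41.

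\bibitem{Nov} T.~Novotn\'y, \emph{The Weisfeiler--Leman dimension of strongly regular graphs}, arXiv:2612.29404 (2026).

\bibitem{Pon} I.~Ponomarenko, \emph{On the WL-dimension of circulant graphs of prime power order}, Algebr. Comb. \textbf{6} (2023), 1469--1490.

\bibitem{SS} T.~Schneider and P.~Schweitzer, \emph{An upper bound on the Weisfeiler-Leman dimension}, arXiv:2403.12581 (2024).

\bibitem{WP} Y.~Wu and I.~Ponomarenko, \emph{On the Weisfeiler-Leman dimension of circulant graphs}, arXiv:2406.15822 (2024).

\bibitem{WRP} Y.~Wu, Q.~Ren, and I.~Ponomarenko, \emph{A lower bound for the Weisfeiler-Leman dimension of circulant graphs}, arXiv preprint (2025).

\end{thebibliography}

\end{document}
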